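\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Term Structure Models Beyond Lipschitz Volatilities]{Term Structure
Models Beyond Lipschitz Volatilities: Existence, Uniqueness and Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Heath--Jarrow--Morton equation for level dependent volatilities
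which are neither Lipschitz continuous nor bounded. For a continuous diffusion
coefficient of at most square-root growth, the equation is strongly well-posed
if and only if pathwise uniqueness holds for the driftless, one-dimensional
equation of every single forward rate. In the presence of jumps, a
one-dimensional condition of Yamada--Watanabe type is sufficient. In
particular, the square-root model has a unique nonnegative solution, and the
model with volatility $f^p$, $0<p\le1$, exists precisely for $p\le\frac12$.
We also characterize positivity and treat square-root volatilities which depend
on the whole curve. The main tool is an estimate of forward rates by the total
variation distance of forward measures, which does not involve the modulus of
continuity of the volatility.
\end{abstract}

\maketitle

\section{Introduction}

The price of a zero coupon bond with maturity $T$ can be written as
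\[
P(t,T)=\exp\Big(-\int_t^Tf_t(U)\,dU\Big),
\]
where $f_t(T)$ is the forward rate. Heath, Jarrow and Morton (HJM) \cite{HJM}
proposed to model all forward rates simultaneously, and Bj\"ork et al.\
\cite{BKR} included jumps. If the volatility of a rate depends on its level, we
arrive at the HJM equation
\begin{equation}\label{intro-HJM}
\begin{aligned}
df_t(T)&=\alpha_t(T)\,dt+\sum_j\sigma^j(t,T,f_t(T))\,d\beta^j_t\\
&\quad+\int_E\gamma(t,T,f_{t-}(T),x)\,(\mu(dt,dx)-F(dx)dt),
\end{aligned}
\end{equation}
driven by Brownian motions $\beta^j$ and a Poisson measure $\mu$. Under a
martingale measure, absence of arbitrage prescribes the drift
\begin{equation}\label{intro-drift}
\alpha_t(T)=\sum_j\sigma^j(t,T,f_t(T))\,\Sigma^j_t(T)
-\int_E\gamma(t,T,f_t(T),x)\big(e^{\Gamma_t(T,x)}-1\big)F(dx),
\end{equation}
where $\Sigma_t(T)$ and $-\Gamma_t(T,x)$ are the integrals of the volatilities
$\sigma$ and $\gamma$ over the maturities between $t$ and $T$. Hence, the model
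is specified by its volatilities, and the basic question is which volatilities
actually define a model.

The known answers rest on Lipschitz conditions; see \cite{HJM,Fil} for Wiener
processes and \cite{FT,Mar,BZ} for L\'evy processes. Our starting point is the
work of Filipovi\'c, Tappe and Teichmann \cite{FTT}. They solve the equation
with Poisson measures for bounded Lipschitz volatilities, which may depend on
the whole curve, and they show that nonnegative rates require volatilities which
vanish at level zero. Barski and Zabczyk \cite{BZ} admit locally Lipschitz
coefficients, but their global results for unbounded, nonlinear volatilities
exclude Wiener noise and negative jumps. See also \cite{BK,PZ} for existence,
and \cite{Tap,AT} for recent progress on invariance.

Lipschitz continuity and positivity together are restrictive. A Lipschitz
diffusion coefficient which vanishes at zero is at most proportional to the
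level, so that a positive rate never diffuses to zero. The proportional
coefficient itself leads to explosion, as Morton \cite{Mor} discovered. The
classical volatility for a nonnegative rate is the square root \cite{CIR}, and
$\sigma=\lambda\sqrt f$ is among the HJM specifications which Amin and Morton
\cite{AM} fitted to option prices. For finitely many maturities, such models are
built by induction over the tenor dates \cite{AA}. For the HJM equation, we are
not aware of an existence and uniqueness theorem which covers this volatility.
The method of Yamada and Watanabe \cite{YW} does not apply directly, because the
drift \eqref{intro-drift} is as rough as the volatility, in each of a continuum
of variables $f_t(U)$.

We show that the drift is no obstruction at all. Let $\gamma=0$, and let
$\sigma$ be continuous in the level, with at most square-root growth.
Theorem~\ref{thm-iff} states that \emph{the HJM equation with initial curve
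$h_0$ has a unique strong solution if and only if, for every $T$, pathwise
uniqueness holds for the one-dimensional equation}
\begin{equation}\label{intro-scalar}
dX_t=\sum_j\sigma^j(t,T,X_t)\,d\beta^j_t,\qquad X_0=h_0(T).
\end{equation}
Thus, for such coefficients every uniqueness criterion for \eqref{intro-scalar}
becomes an existence and uniqueness theorem for term structure models. With
jumps we obtain the same conclusion under a one-dimensional condition which
includes the H\"older exponents of Fu and Li \cite{FL} and of Li and Mytnik
\cite{LM}; see Theorem~\ref{thm-main}. As a consequence, the volatility $f^p$
defines a model for all $0<p\le\frac12$, whereas there is no solution for
$\frac12<p\le1$.

The proof uses the absence of arbitrage in place of regularity. Under the
$T$-forward measure (see \cite{GER}), the rate $f(T)$ has no drift. Two solutions
give rise to two forward measures. If $d$ is their total variation distance,
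then the mean distance of the two rates is at most of order $d\log(1/d)$,
however rough the volatility is; see Proposition~\ref{prop-key}. The densities
of forward measures are discounted bond prices. Therefore $d$ is bounded by the
integrated distance of the rates with shorter maturities, and an Osgood argument
in the \emph{maturity} variable completes the proof.

Our results complement the Lipschitz theory of \cite{FTT} and do not contain it.
We assume bounded, order preserving jumps, our forward curves are in general
only locally integrable, and we treat dependence on the whole curve only for
square-root diffusions.

Section~\ref{sec-eq} fixes the framework, and Section~\ref{sec-scalar} deals
with a single forward rate. Existence and uniqueness are proved in
Section~\ref{sec-ex}. In Section~\ref{sec-pos} we turn to positivity and to
power volatilities, and in Section~\ref{sec-curve} to curve dependent
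volatilities. Appendix~\ref{app} contains two auxiliary inequalities.

\section{The term structure equation}\label{sec-eq}

We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the
usual conditions. It carries a sequence $\beta=(\beta^j)$ of independent
Brownian motions and a Poisson random measure $\mu$ on $\R_+\times E$ with
compensator $dt\otimes F(dx)$. Here $E$ is Polish and $F$ is $\sigma$-finite.
Let $\HH:=\ell^2\oplus L^2(F)$, with inner product $\la\cdot,\cdot\ra$ and norm
$|\cdot|$. For a predictable, $\HH$-valued process $V=(v,w)$ we abbreviate
\[
V\cdot L_t:=\sum_j\int_0^tv^j_s\,d\beta^j_s
+\int_0^t\!\!\int_Ew_s(x)\,(\mu(ds,dx)-F(dx)ds).
\]
The volatility is
$\Lambda(t,T,y):=(\sigma(t,T,y),\gamma(t,T,y,\cdot))\in\HH$. It is jointly
measurable and vanishes for $t>T$. Unless it is called deterministic, it may
also depend on $\omega$ in a predictable way. The following assumption is in
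force unless we say otherwise.

\begin{assumption}\label{ass-basic}
For each $T^*>0$ there is a constant $K$ such that for all $T\le T^*$ and all
$t,y,x$ we have
\[
|\Lambda(t,T,y)|^2\le K(1+|y|),\qquad|\gamma(t,T,y,x)|\le K.
\]
The map $y\mapsto\Lambda(t,T,y)\in\HH$ is continuous, and
$y\mapsto y+\gamma(t,T,y,x)$ is nondecreasing.
\end{assumption}

A \emph{field} is a jointly measurable family $f=(f(T))_{T\ge0}$ of adapted,
c\`adl\`ag processes such that almost surely
\[
\int_0^{T^*}\sup_{t\le T^*}|f_t(U)|\,dU<\infty\quad\text{for all $T^*$.}
\]
Stochastic integrals, solutions of locally Lipschitz equations and limits in
probability which depend measurably on $T$ have jointly measurable versions
\cite{SY}, and we always use these. For a field $f$ we set
$\Lambda_t(T):=\Lambda(t,T,f_{t-}(T))$ and
\[
\big(\Sigma_t(T),-\Gamma_t(T,\cdot)\big):=\int_0^T\Lambda_t(U)\,dU,\qquad
\Theta_t(T):=\big(-\Sigma_t(T),\,e^{\Gamma_t(T,\cdot)}-1\big).
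\]
Then the drift \eqref{intro-drift} is $-\la\Lambda_t(T),\Theta_t(T)\ra$. An
\emph{initial curve} is a locally bounded Borel function $h_0:\R_+\to\R$.

\begin{definition}
A field $f$ is a \emph{solution} of the HJM equation if for every $T\ge0$
\begin{equation}\label{HJM}
f_t(T)=h_0(T)-\int_0^t\la\Lambda_s(T),\Theta_s(T)\ra\,ds+\Lambda(T)\cdot L_t,
\quad t\ge0.
\end{equation}
The solution is \emph{unique} if for any two solutions $f,f'$ and every $T$ the
processes $f(T)$ and $f'(T)$ are indistinguishable.
\end{definition}

If $\Lambda$ depends on $(t,T)$ only through $T-t$, then
$r_t(\xi):=f_t(t+\xi)$ satisfies, pointwise in $\xi$, the mild form of the
HJM--Musiela equation in \cite{FTT}.

A solution is constant in $t$ for $t\ge T$. Therefore the discounted bond price
is
\begin{equation}\label{def-Z}
Z_t(T):=\exp\Big(-\int_0^Tf_t(U)\,dU\Big)
=\exp\Big(-\int_0^tf_s(s)\,ds\Big)P(t,T),\quad t\le T.
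\end{equation}
Since $|\Gamma|\le KT^*$, for $S\le T\le T^*$ and two fields $f,f'$ we have
\begin{equation}\label{Theta-Lip}
|\Theta_t(T)-\Theta_t(S)|\le C\!\int_S^T\!|\Lambda_t(U)|\,dU,\quad
|\Theta_t(T)-\Theta'_t(T)|\le C\!\int_0^T\!|\Lambda_t(U)-\Lambda'_t(U)|\,dU.
\end{equation}
Here and below, $C$ denotes a constant which may change from line to line.

We call a predictable, $\HH$-valued process $\Theta=(\theta,\psi)$ a
\emph{multiplier} if $|\Theta|$ is locally bounded and $M^{-1}\le1+\psi\le M$
for some constant $M\ge1$. It is \emph{bounded by $M$} if in addition
$|\Theta|\le M$. Each $\Theta(T)$ above is a multiplier. The stochastic
exponential $D:=\mathcal E(\Theta\cdot L)$ is strictly positive, and integration
by parts shows:
\begin{equation}\label{product}
\text{if }N=V\cdot L+\int_0^\bullet b\,ds,\text{ then }
DN-\int_0^\bullet D\,(b+\la V,\Theta\ra)\,ds\text{ is a local martingale.}
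\end{equation}
If $\Theta$ is bounded, then $D$ is a martingale. By Girsanov's theorem
\cite[III.3]{JS}, under $\Q:=D_{T^*}\PP$ the process $\beta-\int\theta\,ds$ is a
sequence of independent Brownian motions on $[0,T^*]$, and $\mu$ has the
compensator $(1+\psi)F(dx)dt$. Moreover, $V\cdot L-\int\la V,\Theta\ra\,ds$ is a
local $\Q$-martingale with predictable variation at most $M\int|V|^2ds$.

\section{The equation of a single forward rate}\label{sec-scalar}

In this section we fix $T\le T^*$, write $\Lambda(t,y)$ for $\Lambda(t,T,y)$,
and work on the time interval $[0,T^*]$. For a given multiplier $\Theta$ we
consider
\begin{equation}\label{scalar}
X=y-\int_0^\bullet\la\Lambda(s,X_{s-}),\Theta_s\ra\,ds
+\Lambda(\cdot,X_-)\cdot L.
\end{equation}
Let $\chi(u):=(1+u)\log(1+u)-u$ for $u\ge-1$. Note that $0\le\chi(u)\le u^2$.

\begin{definition}\label{def-regular}
The pair $(T,y)$ is \emph{regular} if one of the following conditions holds.
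\begin{enumerate}
\item[(I)] $\gamma=0$, $\sigma$ is deterministic, and pathwise uniqueness holds
for equation \eqref{intro-scalar} with $X_0=y$.
\item[(II)] For each $R$ there is a constant $K_R$, which may depend on $T$,
such that for all $t$ and all $-R\le u'<u\le R$, with $r:=u-u'$,
\[
\frac{|\sigma(t,u)-\sigma(t,u')|^2}{r}
+r\int_E\chi\Big(\frac{\gamma(t,u,x)-\gamma(t,u',x)}{r}\Big)F(dx)\le K_R.
\]
\end{enumerate}
\end{definition}

Condition (II) holds if $\Lambda(t,\cdot)$ is locally $\frac12$-H\"older
continuous, uniformly in $t$.

We recall the test functions of \cite{YW}. For $\eta\in(0,1)$ let $\phi_\eta$ be
an even, convex $C^2$-function which vanishes near zero, has a bounded second
derivative, and satisfies
\[
|r|-\eta\le\phi_\eta(r)\le|r|,\qquad|\phi_\eta'|\le1,\qquad
|r|\,\phi_\eta''(r)\le\eta.
\]
Let $\Theta$ be bounded by $M$. Under $\Q$, the second order term in It\^o's
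formula for $\phi_\eta$, at the point $r$ and for the volatility $V=(v,w)$, is
\[
\mathcal A(r,V):=\tfrac12\phi_\eta''(r)|v|^2
+\int_E\big(\phi_\eta(r+w)-\phi_\eta(r)-\phi_\eta'(r)w\big)(1+\psi)\,dF.
\]
For $r>0$ and $r+w\ge0$, the bracket is at most
$\eta\int_r^{r+w}(r+w-z)z^{-1}dz=\eta r\chi(w/r)$. Since the jumps preserve the
order, condition (II) therefore implies
\begin{equation}\label{A-small}
\mathcal A\big(u-u',\Lambda(t,u)-\Lambda(t,u')\big)\le MK_R\,\eta
\quad\text{for $|u|,|u'|\le R$.}
\end{equation}
Furthermore, we always have
\begin{equation}\label{A-cont}
|\mathcal A(r,V)-\mathcal A(r,\tilde V)|
\le M\|\phi_\eta''\|_\infty|V-\tilde V|\,(|V|+|\tilde V|).
\end{equation}

Let $\Lambda^n$ be the convolution of $\Lambda$, in the variable $y$, with a
smooth probability density supported in $[-\frac1n,\frac1n]$. Then $\Lambda^n$
satisfies Assumption~\ref{ass-basic} with $2K$ in place of $K$. It is locally
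Lipschitz, so that it satisfies (II), and
$\Lambda^n(t,\cdot)\to\Lambda(t,\cdot)$ locally uniformly. We denote by $X^n$
the unique solution of \eqref{scalar} with coefficient $\Lambda^n$. The proof of
the next lemma adapts the arguments of \cite{KN,GK} in case (I) and of
\cite{YW,FL,LM} in case (II).

\begin{lemma}\label{lem-scalar}
Let $(T,y)$ be regular and let $\Theta$ be a multiplier. Then $X^n$ converges,
uniformly on $[0,T^*]$ in probability, to a solution $X$ of \eqref{scalar}.
Every solution on a stochastic interval $[0,\rho]$ coincides with $X$ on this
interval.
\end{lemma}

\begin{proof}
By localization we may assume that $\Theta$ is bounded, and we work under $\Q$.
Consider two sequences $Y^n$ and $\tilde Y^n$, each of the following kind: the
process solves \eqref{scalar} up to some stopping time, and then continues with
the coefficient $\Lambda^{k_n}$, where $k_n\to\infty$. It suffices to prove
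\begin{equation}\label{claim}
\sup_t|Y^n_t-\tilde Y^n_t|\to0\quad\text{in probability.}
\end{equation}
Indeed, if both stopping times are zero, we see that $(X^n)$ is a Cauchy
sequence, and its limit solves \eqref{scalar} by the continuity of $\Lambda$.
Taking the stopping times $\rho$ and $0$ gives the last assertion.

The process $Y^n$ is a $\Q$-martingale whose volatility $V^n$ satisfies
$|V^n|^2\le2K(1+|Y^n_-|)$. Hence $\sup_t|Y^n_t|$ is bounded in $L^2(\Q)$, and
\begin{equation}\label{error}
\int_0^{T^*}|V^n_t-\Lambda(t,Y^n_{t-})|^2dt\to0\quad\text{in probability.}
\end{equation}
The same is true for $\tilde Y^n$.

In case (I), let $B:=\beta-\int\theta\,ds$. All moments of $\sup_t|Y^n_t|$ are
bounded, and the laws of $(Y^n,\tilde Y^n,B)$ on the space of continuous paths
are tight by Kolmogorov's criterion. Let $(Y,\tilde Y,B)$ be a limit point. In
the filtration of this triple, $B$ is a sequence of independent Brownian
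motions. By \eqref{error} and the continuity of $\sigma$, the processes
\[
Y,\qquad Y^2-\int_0^\bullet|\sigma(s,Y_s)|^2ds,\qquad
YB^j-\int_0^\bullet\sigma^j(s,Y_s)\,ds
\]
are martingales. Thus $Y-y-\sum_j\int\sigma^j(s,Y_s)\,dB^j_s$ has vanishing
quadratic variation. The same applies to $\tilde Y$. Pathwise uniqueness gives
$Y=\tilde Y$, which proves \eqref{claim}.

In case (II), fix $R,\varepsilon>0$. Let $\tau$ be the first time, capped at
$T^*$, at which $|Y^n|\vee|\tilde Y^n|>R$ or $|Y^n-\tilde Y^n|>\varepsilon$. By
It\^o's formula, \eqref{A-small}, \eqref{A-cont}, \eqref{error} and bounded
convergence,
\[
\limsup_{n\to\infty}\E^\Q|Y^n_\tau-\tilde Y^n_\tau|\le\eta+MK_RT^*\eta.
\]
Letting $\eta\to0$ and then $R\to\infty$, we obtain \eqref{claim}.
\end{proof}

From now on, let $(T,y)$ and $(T,y')$ be regular, and let $\Theta,\Theta'$ be
multipliers bounded by $M$. We denote by $X,X'$ the corresponding solutions and
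by $D,D'$ the stochastic exponentials.

\begin{lemma}\label{lem-Kato}
For every stopping time $\tau\le T^*$ we have
\[
\E\big[D_\tau|X_\tau-X'_\tau|\big]\le|y-y'|
+\E\int_0^\tau D_s\,|\la\Lambda(s,X'_s),\Theta_s-\Theta'_s\ra|\,ds.
\]
\end{lemma}

\begin{proof}
Under $\Q=D_{T^*}\PP$ the process $X$ has no drift, and $X'$ has the drift
$\la\Lambda(s,X'_s),\Theta_s-\Theta'_s\ra$. Suppose first that (II) holds. We
apply It\^o's formula to $\phi_\eta(X-X')$, stopped when $|X|\vee|X'|$ exceeds
$R$, and use \eqref{A-small} and $|\phi_\eta'|\le1$. Letting $\eta\to0$ and then
$R\to\infty$ gives the assertion by Fatou's lemma.

In particular, the assertion holds for each $\Lambda^n$. In case (I) we let
$n\to\infty$, using Lemma~\ref{lem-scalar}. Fatou's lemma applies on the left.
On the right, the integrands converge in measure and are bounded in
$L^2(\Q\otimes ds)$, hence uniformly integrable.
\end{proof}

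The right-hand side contains the difference of the multipliers, which we shall
not be able to estimate pointwise. The following result replaces it by the
distance of the densities. We set
\[
\Phi(z):=z\,\big(1+\log^+(1/z)\big),\qquad\Phi(0):=0.
\]
This function is nondecreasing, and $\Phi(Cz)\le C\Phi(z)$ for $C\ge1$.

\begin{proposition}\label{prop-key}
Let $\tau\le T^*$ be a stopping time. Suppose that $|y|,|y'|\le M$ and that
$M^{-1}\le D,D'\le M$ on $[0,\tau]$. Then
\[
\E|X_\tau-X'_\tau|\le C\,|y-y'|+C\,\Phi\big(\E|D_\tau-D'_\tau|\big),
\]
where $C$ depends only on $K$, $M$ and $T^*$.
\end{proposition}

\begin{proof}
With $\Lambda'_s:=\Lambda(s,X'_{s-})$ we define
\[
V:=\operatorname{sign}\big(\la\Lambda',\Theta'-\Theta\ra\big)\Lambda',\qquad
N:=V\cdot L-\int_0^\bullet\la V,\Theta\ra\,ds.
\]
By Lemma~\ref{lem-tail} we have
$\PP(\sup_t|N_t|>\ell)\le Ce^{-c\ell}$ for all $\ell\ge0$, with constants which
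depend only on $K,M,T^*$. According to \eqref{product}, the processes
\[
DN\qquad\text{and}\qquad
D'N-\int_0^\bullet D'\,|\la\Lambda',\Theta-\Theta'\ra|\,ds
\]
are local martingales. On $[0,\tau]$ they are dominated by integrable random
variables. Therefore
\begin{equation}\label{duality}
\E\int_0^\tau D'_s\,|\la\Lambda'_s,\Theta_s-\Theta'_s\ra|\,ds
=\E\big[(D'_\tau-D_\tau)N_\tau\big].
\end{equation}
Put $d:=\E|D_\tau-D'_\tau|$. For each $\ell\ge0$, the right-hand side of
\eqref{duality} is at most
\[
\ell d+M\,\E(|N_\tau|-\ell)^+\le\ell d+Ce^{-c\ell}.
\]
Choosing $\ell=c^{-1}\log^+(1/d)$, or letting $\ell\to\infty$ if $d=0$, we bound
it by $C\Phi(d)$. Since $M^{-1}\le D\le M^2D'$ on $[0,\tau]$,
Lemma~\ref{lem-Kato} finishes the proof.
\end{proof}

\section{Existence and uniqueness of term structure models}\label{sec-ex}

We fix $T^*$ and write $\|h\|:=\int_0^{T^*}|h(U)|\,dU$. The equations for the
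maturities $T\le T^*$ form a closed system. In order to prove existence and
uniqueness by one estimate, we allow for a small delay in the maturity.

Let $\delta\in[0,1]$. A \emph{$\delta$-solution} is a field, indexed by
$T\le T^*$, which satisfies \eqref{HJM} with $\Theta(\kappa(T))$ in place of
$\Theta(T)$, for some Borel function $\kappa$ with
$(T-\delta)^+\le\kappa(T)\le T$. For a $\delta$-solution $f$ and $R\ge\|h_0\|$
we set
\[
\tau_R:=\inf\{t:\|f_t\|>R\}\wedge T^*,\qquad
D(T):=\mathcal E(\Theta(T)\cdot L).
\]
On $[0,\tau_R]$ we have $\|f_t\|\le R+KT^*$, because the jumps are bounded. By
\eqref{Theta-Lip} and the Cauchy--Schwarz inequality, on this interval also
\begin{equation}\label{Theta-bound}
\int_0^{T^*}|\Lambda_t(U)|^2dU+|\Theta_t(T)|\le C_R,\qquad
|\Theta_t(T)-\Theta_t(\kappa(T))|\le C_R\sqrt\delta.
\end{equation}
The next lemma does not require regularity.

\begin{lemma}\label{lem-apriori}
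Let $f$ be a $\delta$-solution.
\begin{enumerate}
\item We have $\E\int_0^{T^*}\sup_t|f_t(U)|\,dU\le C$, where $C$ depends only on
$K$, $T^*$ and $\|h_0\|$. In particular, $\PP(\tau_R<T^*)\le C/R$.
\item For $T\le T^*$ and $t\le\tau_R$ we have
\[
\Big|\log D_t(T)+\int_0^T(f_t(U)-h_0(U))\,dU\Big|\le C_R\sqrt\delta.
\]
\item If $\delta=0$, then $Z(T)=Z_0(T)D(T)$ is a martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{Theta-Lip}, the integral over $U$ of the absolute value of the
drift is at most
\[
C\Big(\int_0^{T^*}|\Lambda_t(U)|\,dU\Big)^2\le C(1+\|f_{t-}\|).
\]
By Doob's inequality, the mean supremum of the martingale part of $f(U)$ up to
$t\wedge\tau_R$ is at most $1+\E\int_0^{t\wedge\tau_R}|\Lambda_s(U)|^2ds$. Hence
the finite quantity
\[
g(t):=\E\int_0^{T^*}\sup_{s\le t\wedge\tau_R}|f_s(U)|\,dU
\]
satisfies $g(t)\le C+C\int_0^tg(s)\,ds$, with $C$ independent of $R$. Now apply
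Gronwall's lemma and let $R\to\infty$.

(2) The chain rule in the maturity variable gives
\[
-\int_0^T\la\Lambda_t(U),\Theta_t(U)\ra\,dU=\tfrac12|\Sigma_t(T)|^2
+\int_E\big(e^{\Gamma_t(T,x)}-1-\Gamma_t(T,x)\big)F(dx).
\]
The stochastic Fubini theorem applies on $[0,\tau_R]$ by \eqref{Theta-bound}.
Together with It\^o's formula it shows that
$Z_t(T)=\exp(-\int_0^Tf_t(U)\,dU)$ satisfies
\[
Z_t(T)=Z_0(T)D_t(T)\exp\Big(\int_0^t\!\!\int_0^T
\la\Lambda_s(U),\Theta_s(\kappa(U))-\Theta_s(U)\ra\,dU\,ds\Big).
\]
The assertion follows from \eqref{Theta-bound}.

(3) The identity was just proved. Under $\Q_R:=D_{\tau_R}(T)\PP$ and up to
$\tau_R$, the process $f(U)$ has the drift
$\la\Lambda(U),\Theta(T)-\Theta(U)\ra$, and its martingale part has predictable
variation at most $e^{KT^*}\int|\Lambda_s(U)|^2ds$. Thus the proof of (1) yields
$\Q_R(\tau_R<T^*)\le C/R$, with $C$ independent of $R$. Consequently
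$\E D_{T^*}(T)\ge\Q_R(\tau_R=T^*)\to1$, so the positive local martingale $D(T)$
is a martingale.
\end{proof}

We call an initial curve $h_0$ \emph{regular} if $(T,h_0(T))$ is regular for
every $T$.

\begin{proposition}\label{prop-stab}
Let $f,f'$ be $\delta$-solutions, with possibly different functions
$\kappa,\kappa'$. Suppose that their initial curves $h_0,h_0'$ are regular and
bounded by $R/(1+T^*)$ on $[0,T^*]$. Then for all $T\le T^*$ and all stopping
times $\tau\le\tau_R\wedge\tau'_R$ we have
\[
\E|f_\tau(T)-f'_\tau(T)|\le C\,|h_0(T)-h_0'(T)|
+C\big(\sqrt\delta+\|h_0-h_0'\|\big)^{\vartheta},
\]
where $C$ and $\vartheta>0$ depend only on $K$, $R$ and $T^*$.
\end{proposition}

\begin{proof}
We set $\varepsilon:=\sqrt\delta+\|h_0-h_0'\|$ and
\[
m(T):=\E|f_\tau(T)-f'_\tau(T)|,\qquad z(T):=\varepsilon+\int_0^Tm(U)\,dU.
\]
By Lemma~\ref{lem-scalar}, the process $f(T)$ agrees on $[0,\tau]$ with the
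solution of \eqref{scalar} for the multiplier
$\Theta(\kappa(T))1_{[0,\tau]}$, which is bounded by \eqref{Theta-bound}. In
particular, Lemma~\ref{lem-tail} gives $\E|f_\tau(T)|\le C$, uniformly in $T$.
By Lemma~\ref{lem-apriori}(2), the density $D(\kappa(T))$ is bounded and bounded
away from zero on $[0,\tau]$. The same statements hold for $f'$.

The exponential function is Lipschitz on bounded sets. Hence
Lemma~\ref{lem-apriori}(2) yields
\begin{align*}
\E\big|D_\tau(\kappa(T))-D'_\tau(\kappa'(T))\big|
&\le Cz(T)+C\,\E\int_{(T-\delta)^+}^T\big(1+|f_\tau(U)|+|f'_\tau(U)|\big)dU\\
&\le Cz(T).
\end{align*}
Proposition~\ref{prop-key} now shows that
\begin{equation}\label{m-z}
m(T)\le C\,|h_0(T)-h_0'(T)|+C\,\Phi(z(T)).
\end{equation}
Integrating over the maturity, we obtain
\[
z(T)\le C_1\varepsilon+C_1\int_0^T\Phi(z(U))\,dU.
\]
The function $z$ is bounded by a constant $C_2\ge1$, and
$\Phi(z)\le z\log(eC_2/z)$ on $(0,C_2]$. Comparison with the differential
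equation $\dot z=C_1z\log(eC_2/z)$ gives
$z(T^*)\le C\varepsilon^{\exp(-C_1T^*)}$. For $\varepsilon=0$ this follows by
comparing with arbitrarily small positive initial values. Inserting the bound
into \eqref{m-z} proves the claim with $\vartheta=\frac12\exp(-C_1T^*)$.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that Assumption~\ref{ass-basic} holds and that $h_0$ is regular. Then
the HJM equation \eqref{HJM} has a unique solution. The discounted bond prices
\eqref{def-Z} are martingales, so that the bond market is free of arbitrage. If
$\Lambda$ is deterministic, the solution is adapted to the augmented filtration
of $(\beta,\mu)$.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop-stab} with $\delta=0$. Because of
uniqueness, it suffices to construct the solution for $T\le T^*$.

Let $\kappa_n(T):=\lfloor nT\rfloor/n$. We define a $\frac1n$-solution $f^n$ by
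induction over the intervals $I_k:=[\frac kn,\frac{k+1}n)\cap[0,T^*]$. The
multiplier $\Theta^n(\frac kn)$ is determined by the maturities below
$\frac kn$. For $T\in I_k$, let $f^n(T)$ be the solution of \eqref{scalar} with
this multiplier and $y=h_0(T)$. It depends measurably on $T$, as a limit of
solutions of locally Lipschitz equations. By Lemma~\ref{lem-tail} and
localization, $\int_{I_k}\sup_t|f^n_t(U)|\,dU$ is finite almost surely, so the
induction can be continued.

Fix $T$ and $\ell>0$. We apply Proposition~\ref{prop-stab} to $f^n$ and $f^m$,
$m\ge n$, at the minimum of $\tau^n_R$, $\tau^m_R$ and the first time at which
$|f^n(T)-f^m(T)|>\ell$. Together with Lemma~\ref{lem-apriori}(1), this gives
\[
\PP\Big(\sup_t|f^n_t(T)-f^m_t(T)|>\ell\Big)
\le\frac CR+\frac{C_R}{\ell}\,n^{-\vartheta/2}.
\]
Hence, for every $T$, the processes $f^n(T)$ converge uniformly in probability
to a limit $f(T)$. By Lemma~\ref{lem-apriori}(1) and Fatou's lemma, $f$ is a
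field.

Write $\Lambda^{(n)}_t(U):=\Lambda(t,U,f^n_{t-}(U))$. By continuity,
$\Lambda^{(n)}_t(U)\to\Lambda_t(U)$ in measure with respect to
$\PP\otimes dt\otimes dU$. The sequence is bounded in $L^2$ by
Lemma~\ref{lem-apriori}(1), and therefore it converges in $L^1$. By
\eqref{Theta-Lip}, it follows that $\Theta^n(\kappa_n(T))\to\Theta(T)$ in
$L^1(\PP\otimes dt)$ for every $T$. Moreover, $\sup_t|\Lambda^{(n)}_t(T)|$ is
bounded in probability, and
$\int_0^{T^*}|\Lambda^{(n)}_t(T)-\Lambda_t(T)|^2dt\to0$ in probability. Thus
both integrals in the equation for $f^n(T)$ converge, and $f$ solves
\eqref{HJM}.

The martingale property is Lemma~\ref{lem-apriori}(3). For deterministic
$\Lambda$, the construction can be carried out in the filtration of the noise.
\end{proof}

Without jumps, the hypothesis cannot be weakened.

\begin{theorem}\label{thm-iff}
Let $\gamma=0$, and let $\sigma$ be deterministic and satisfy
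Assumption~\ref{ass-basic}. For an initial curve $h_0$, the following statements
are equivalent:
\begin{enumerate}
\item On every stochastic basis carrying $\beta$, the HJM equation has a unique
solution.
\item For every $T$, pathwise uniqueness holds for equation
\eqref{intro-scalar}.
\end{enumerate}
In this case, $f(T)$ has under the forward measure $\Q^T:=D_T(T)\PP$ the law of
the solution $X$ of \eqref{intro-scalar}. In particular, for bounded Borel
functions $g$,
\begin{equation}\label{pricing}
\E\Big[e^{-\int_0^Tf_s(s)ds}\,g(f_T(T))\Big]=P(0,T)\,\E\,g(X_T).
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm-main} shows that (2) implies (1). For any solution $f$, the
measure $\Q^T$ is a probability measure by Lemma~\ref{lem-apriori}(3). Under
$\Q^T$, the process $B:=\beta+\int\Sigma_s(T)\,ds$ is a sequence of independent
Brownian motions, and $f(T)$ solves \eqref{intro-scalar} driven by $B$. This
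gives the last assertion, since pathwise uniqueness implies uniqueness in law.

Now assume (1), and let $f$ be a solution. Let $X,X'$ be two solutions of
\eqref{intro-scalar}, driven by the same Brownian motions on some other basis,
and let $k(b,\cdot)$ be the conditional law of $(X,X')$ given the driving path
$b$. We equip $\Omega\times C([0,T];\R^2)$ with the measure
$\bar\Q:=\Q^T(d\omega)\,k(B(\omega),dz)$ and with the augmented product
filtration.

If $A$ depends only on the coordinates up to time $t$, then $k(b,A)$ depends,
up to null sets, only on the path $b$ up to time $t$; see
\cite[Sec.~IV.1]{IW}. Therefore all $\Q^T$-martingales remain martingales on the
extension. This applies to $B$ and to $1/D(T)$. Hence $\beta$ is a sequence of
independent Brownian motions under $D_T(T)^{-1}\bar\Q$, and the two coordinate
processes, again denoted by $X$ and $X'$, solve \eqref{intro-scalar} driven by
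$B$. Replacing $f(T)$ by $X$ or by $X'$, and keeping all other maturities, does
not change $\Sigma$. We obtain two solutions of \eqref{HJM}, and so $X=X'$.
\end{proof}

\begin{remark}
The implication from (1) to (2) is the easy one. It uses that uniqueness is
required at every maturity, and we do not claim that a failure of (2) always
produces different bond prices. By \cite{YW}, statement (2) holds whenever
$|\sigma(t,T,y)-\sigma(t,T,y')|\le\rho_T(|y-y'|)$ with increasing functions
$\rho_T$ such that $\int_{0+}\rho_T(r)^{-2}dr=\infty$. No uniformity in $T$ is
needed.
\end{remark}

\section{Positivity preserving term structure models}\label{sec-pos}

The boundary condition found in \cite{FTT} continues to characterize positivity
in our setting, without differentiability or Lipschitz continuity.

\begin{theorem}\label{thm-pos}
Suppose that Assumption~\ref{ass-basic} holds and that all pairs $(T,y)$ with
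$y\ge0$ are regular. The solution is nonnegative for every nonnegative initial
curve if and only if, for every $T$,
\begin{equation}\label{boundary}
\Lambda(t,T,0)=0\quad\text{$\PP\otimes dt$-almost everywhere.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the solution with $h_0=0$ is nonnegative. By \eqref{product},
$D(T)f(T)$ is a nonnegative local martingale starting at zero. Thus $f(T)$ and
its martingale part vanish, which is \eqref{boundary}.

Conversely, let $h_0\ge0$ and $\rho:=\inf\{t:f_t(T)\le0\}$. For $y\ge0$ we have
$y+\gamma(t,T,y,x)\ge\gamma(t,T,0,x)$, and the right-hand side vanishes almost
surely at all atoms of $\mu$. Hence $f_\rho(T)=0$ on $\{\rho<\infty\}$. By
\eqref{boundary}, the process $f(T)$ stopped at $\rho$ also solves
\eqref{scalar} with the multiplier $\Theta(T)$. It equals $f(T)$ by
Lemma~\ref{lem-scalar}.
\end{proof}

We now consider power volatilities. Let $\lambda(t,T)\in\ell^2$ and $c(t,T)\ge0$
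be deterministic, locally bounded Borel functions which vanish for $t>T$.

\begin{corollary}\label{cor-CEV}
In each of the following cases, the HJM equation has a unique solution for every
nonnegative initial curve. This solution is nonnegative, and the discounted bond
prices are martingales.
\begin{enumerate}
\item $\sigma=\lambda(t,T)(y^+)^p$ with $0<p\le\frac12$, and $\gamma=0$.
\item $\sigma=\lambda(t,T)\sqrt{y^+}$ and $\gamma=x\,c(t,T)(y^+\wedge1)^q$,
where $E=(0,1)$, $F(dx)=x^{-1-a}dx$ with $1<a<2$, and $q\ge1-\frac1a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assumption~\ref{ass-basic} and \eqref{boundary} hold in both cases, so only
regularity has to be checked.

In case (1), a solution of \eqref{intro-scalar} with $X_0\ge0$ is constant on
every interval on which it is negative. It is therefore a nonnegative local
martingale, and it stays at zero once it gets there. Before that time the
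coefficient is locally Lipschitz. This proves (I).

In case (2), the diffusion term in (II) is bounded. The increment of $\gamma$
over an interval of length $r$ in $[-R,R]$ is $xb$ with
$0\le b\le C_Rr^{1-1/a}$. Hence
\[
r\int_0^1\chi\Big(\frac{xb}r\Big)\frac{dx}{x^{1+a}}
\le r^{1-a}b^a\int_0^\infty\frac{\chi(u)}{u^{1+a}}\,du\le C_R.\qedhere
\]
\end{proof}

\begin{remark}
For $p=\frac12$, the solution of \eqref{intro-scalar} is a time changed Feller
diffusion. By Theorem~\ref{thm-iff}, the short rate satisfies
\[
\Q^T\big(f_T(T)=0\big)
=\exp\bigg(-\frac{2h_0(T)}{\int_0^T|\lambda(t,T)|^2dt}\bigg)
\]
whenever the denominator is positive. So the square-root model attains the zero
lower bound, in contrast to diffusion models with Lipschitz level dependence.
\end{remark}

The growth exponent in Assumption~\ref{ass-basic} is optimal. For $p=1$ the next
statement goes back to \cite{Mor}. The same threshold appears in \cite{PiZ} for
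finite dimensional, quasi-Gaussian models.

\begin{proposition}\label{prop-explosion}
Let $\frac12<p\le1$ and let $h_0\equiv y_0>0$. The HJM equation with a single
Brownian motion $\beta$, with $\sigma=(y^+)^p1_{\{t\le T\}}$ and with $\gamma=0$
has no solution.
\end{proposition}

\begin{proof}
Suppose that $f$ is a solution. Let $g(y):=\int_{y_0}^yu^{-p}du$ and
$k:=\frac p2(y_0/2)^{p-1}$. There are $a>0$ and $q>1$ such that
$y^p\ge a\,g(y)^q$ for $y\ge y_0$. Let $t\le1\le T\le2$. As long as
$f(T)\ge y_0/2$, It\^o's formula gives
\[
g(f_t(T))\ge\beta_t-kt+\int_0^t\Sigma_s(T)\,ds.
\]
For every $M>0$, with positive probability we have $\beta_t-kt>g(y_0/2)$ on
$[0,1]$ and $\beta_t-kt\ge M$ on $[\frac12,1]$. On this event $f(T)$ does not
reach $y_0/2$. Therefore $u:=g(f)$ satisfies, for $t\in[\frac12,1]$ and almost
all $T\in[1,2]$,
\[
u_t(T)\ge M+a\int_{1/2}^t\int_1^Tu_s(U)^q\,dU\,ds.
\]
Put $s_n:=\frac14(1-2^{-n})$ and $b:=4^{1/(q-1)}$, and choose $M$ such that
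$aM^{q-1}\ge64\,b$. We claim that $u\ge Mb^n$ on
$[\frac12+s_n,1]\times[1+s_n,2]$. This is true for $n=0$. If it holds for $n$,
then on the next rectangle
\[
u\ge a(Mb^n)^q\,4^{-n-3}=\frac{aM^qb^n}{64}\ge Mb^{n+1}.
\]
Thus $u$ is infinite on $[\frac34,1]\times[\frac54,2]$, a contradiction.
\end{proof}

\section{Square-root volatilities depending on the forward curve}
\label{sec-curve}

As in \cite{FTT}, one may want the volatility to depend also on benchmark
yields. We fix a horizon $T^*$ and a bounded, nonnegative initial curve $h_0$,
and we let $\gamma=0$. Let $L^1_+$ be the cone of nonnegative functions in
$L^1([0,T^*])$. We consider a Borel map $\sigma(t,T,y,h)\in\ell^2$, defined for
$t,T\le T^*$, $y\ge0$ and $h\in L^1_+$, which vanishes for $t>T$.

\begin{assumption}\label{ass-curve}
We have $\sigma(t,T,0,h)=0$, and there is a constant $K$ such that
\[
|\sigma(t,T,y,h)-\sigma(t,T,y',h')|
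\le K\big(|\sqrt y-\sqrt{y'}|+\sqrt{y+y'}\,\|h-h'\|\big).
\]
\end{assumption}

An example is $\sigma=\sqrt y\,\lambda(t,T,h)$, where $\lambda$ is a bounded
Lipschitz function of yields or bond prices. Point evaluations of $h$ are not
covered. Finite dimensional equations with interacting square-root noise were
studied in \cite{Sw,DB}. Our use of moments of order less than one is in the
spirit of \cite{Sch}.

For a continuous, adapted, $L^1_+$-valued process $\pi$, the random coefficient
$\sigma(t,T,y^+,\pi_t)$ satisfies Assumption~\ref{ass-basic} and (II). By
Theorems~\ref{thm-main} and~\ref{thm-pos}, it has a unique solution $f^\pi$,
which is nonnegative. We are looking for a fixed point of $\pi\mapsto f^\pi$.

\begin{proposition}\label{prop-curve}
For each $R$ there are constants $C,t_1>0$ with the following property. Let
$f=f^\pi$ and $f'=f^{\pi'}$, and let $\tau\le T^*$ be a stopping time such that
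$\|f\|,\|f'\|,\|\pi\|,\|\pi'\|\le R$ on $[0,\tau]$. Put
$d_t:=\sup_{s\le t\wedge\tau}\|f_s-f'_s\|$. Then for $s\ge0$ and
$0<t_0\le t_1$,
\[
\E\,d_{s+t_0}^{1/2}\le C\,\E\,d_s^{1/2}
+C\,\E\Big(\int_{s\wedge\tau}^{(s+t_0)\wedge\tau}
\|\pi_t-\pi'_t\|^2dt\Big)^{1/4}.
\]
\end{proposition}

\begin{proof}
We work on the interval $J:=[s\wedge\tau,(s+t_0)\wedge\tau]$, with $t_0\le1$.
For $\eta\in(0,1)$ let
\[
x_t:=\|\pi_t-\pi'_t\|,\qquad
\varepsilon_t:=\Big(\eta^2+\int_{s\wedge\tau}^tx_u^2\,du\Big)^{1/2}.
\]
Then $\eta\le\varepsilon\le C$ and $x^2/\varepsilon=2\dot\varepsilon$. Fix $T$.
We write $u=f(T)$, $v=f'(T)$ and $S=u+v$, and we denote by $a,a'\in\ell^2$ the
volatilities of $u,v$. We shall apply It\^o's formula to $G:=\phi_\eta(|w|)$,
where
\[
w:=(u-v,\varepsilon S)\in\R^2.
\]
The volatility of $w$ is $j=(a-a',\varepsilon(a+a'))$. It vanishes if $S=0$.
Otherwise, Assumption~\ref{ass-curve} gives
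\[
|a-a'|\le K\big(|u-v|/\sqrt S+x\sqrt S\big),\qquad|a+a'|\le2K\sqrt S.
\]
We have $|u-v|\le|w|\wedge S$ and $\varepsilon S\le|w|$. Hence the component
$j_\perp:=(w_1j_2-w_2j_1)/|w|$ orthogonal to $w$ satisfies
$|j_\perp|\le K(3\varepsilon+x)\sqrt S$, and
\[
\frac{|j_\perp|^2}{|w|}\le C\,\frac{(\varepsilon+x)^2}\varepsilon,\qquad
\frac{|j|^2}{|w|}\le C\Big(1+\frac{(\varepsilon+x)^2}\varepsilon\Big).
\]
The second order term in It\^o's formula is at most
$(\eta|j|^2+|j_\perp|^2)/(2|w|)$, and thus at most
$C(\varepsilon+\dot\varepsilon)$.

By \eqref{product}, multiplication with $Z(T)\le1$ removes the drift of $u$ and
turns that of $v$ into $\la a',\Sigma'(T)-\Sigma(T)\ra$. Consequently, the drift
of the nonnegative process $Z(T)G$ is at most
\[
C(\varepsilon+\dot\varepsilon)+S\dot\varepsilon
+C\,|a'|\,|\Sigma(T)-\Sigma'(T)|.
\]
We take conditional expectations, using Fatou's lemma for the local martingale
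part, and integrate over $T$. Let $\|\cdot\|_2$ be the norm of
$L^2([0,T^*];\ell^2)$. Since $\int S\,dT\le2R$ and $\|a'\|_2\le K\sqrt R$, the
process $Y_t:=\int_0^{T^*}Z_t(T)G_t(T)\,dT$ is dominated on $J$, in the sense of
Lemma~\ref{lem-Lenglart}, by
\[
Y_{s\wedge\tau}+C\int_{s\wedge\tau}^t
\big(\varepsilon+\dot\varepsilon+\|\Sigma-\Sigma'\|_2\big).
\]
We have $Y\ge e^{-R}(\|f-f'\|-\eta T^*)$ and
$Y_{s\wedge\tau}\le d_s+2R\eta$. Applying Lemma~\ref{lem-Lenglart} and letting
$\eta\to0$, we obtain
\begin{equation}\label{curve-1}
\E\,d_{s+t_0}^{1/2}\le C\,\E\,d_s^{1/2}+C\,\E\Big(\int_Jx^2\Big)^{1/4}
+C\,t_0^{1/4}\,\E\Big(\int_J\|\Sigma-\Sigma'\|_2^2\Big)^{1/4}.
\end{equation}

It remains to estimate the last term, and again we use that discounted bond
prices are martingales. The martingale $Z(T)-Z'(T)$ has the volatility
$Z'(T)\Sigma'(T)-Z(T)\Sigma(T)$, and its absolute value is at most $\|f-f'\|$.
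By It\^o's isometry, integrated over $T$, the process
$\int_{s\wedge\tau}^t\|Z\Sigma-Z'\Sigma'\|_2^2$ is dominated on $J$ by
$4T^*d_t^2$. Moreover, $\Sigma'$ is bounded on $J$, so that
\[
\|\Sigma-\Sigma'\|_2\le C\|Z\Sigma-Z'\Sigma'\|_2+Cd.
\]
Lemma~\ref{lem-Lenglart} with exponent $\frac14$ shows that the last expectation
in \eqref{curve-1} is at most $C\,\E\,d_{s+t_0}^{1/2}$. Since $d\le2R$, this term
can be absorbed on the left for small $t_0$.
\end{proof}

\begin{theorem}\label{thm-curve}
Under Assumption~\ref{ass-curve}, the HJM equation with the volatility
$\sigma(t,T,f_t(T),f_t)$ has a unique nonnegative solution for $t,T\le T^*$. The
discounted bond prices are martingales.
\end{theorem}

\begin{proof}
Let $f,f'$ be two solutions, stopped when $\|f\|\vee\|f'\|$ exceeds $R$. We apply
Proposition~\ref{prop-curve} with $\pi=f$ and $\pi'=f'$. The last term is at
most $Ct_0^{1/4}\E\,d_{s+t_0}^{1/2}$, and it can be absorbed if $t_0$ is small.
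Induction over $s=0,t_0,2t_0,\ldots$ shows that $f=f'$ as $L^1$-valued
processes. Then both solve the same equation of the type treated in
Theorem~\ref{thm-main}, and so they agree at every maturity.

By uniqueness, $f^\pi$ up to time $t$ depends only on $\pi$ up to time $t$.
Hence we can define $f^n=f^{\pi^n}$ with $\pi^n_t:=f^n_{(t-1/n)^+}$, step by step
in time. By Lemma~\ref{lem-apriori}(1), we have $\PP(\tau^n_R<T^*)\le C/R$.
Estimating the increments of $f^n$ by means of \eqref{HJM} and
\eqref{Theta-bound} gives
\[
\E\int_0^{\tau^n_R}\|\pi^n_t-f^n_t\|^2dt\le C_R\,n^{-1/2}.
\]
We apply Proposition~\ref{prop-curve} to $f^n$ and $f^m$. The same absorption
and induction as before now show that $(f^n)$ is a Cauchy sequence of
$L^1$-valued processes, uniformly in time and in probability. Its limit $\pi$ is
continuous, adapted and $L^1_+$-valued, and $\pi^n\to\pi$ as well. Applying
Proposition~\ref{prop-curve} to $\pi^n$ and $\pi$ gives $f^n\to f^\pi$.
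Therefore $f^\pi=\pi$, and $f^\pi$ is a solution. The martingale property
follows from Theorem~\ref{thm-main}.
\end{proof}

\appendix
\section{Two auxiliary inequalities}\label{app}

\begin{lemma}\label{lem-tail}
Let $X$ solve \eqref{scalar}, where $|y|\le M$ and $\Theta$ is bounded by $M$.
Let $V=(v,w)$ be predictable with $|V|\le|\Lambda(\cdot,X_-)|$ and $|w|\le K$.
Then
\[
\PP\Big(\sup_{t\le T^*}\big(|X_t|+|V\cdot L_t|\big)
+\int_0^{T^*}|V_t|\,dt>\ell\Big)\le Ce^{-c\ell},\quad\ell\ge0,
\]
where $C,c>0$ depend only on $K$, $M$ and $T^*$.
\end{lemma}

\begin{proof}
Let $p(u):=\sqrt{1+u^2}$, $a(t):=e^{-bt}$ and $G(t,u):=\exp(a(t)p(u))$. Then
$|\partial_uG|\le aG$ and $|\partial_u^2G|\le2aG$, and
$G(t,u+w)\le e^KG(t,u)$ for $|w|\le K$. Hence the drift of $G(t,X_t)$ is at most
\[
aG\,\big(-b\,p(X)+M|\Lambda|+e^K|\Lambda|^2\big).
\]
This is nonpositive for large $b$, because
$|\Lambda|+|\Lambda|^2\le Cp(X)$. The maximal inequality for nonnegative
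supermartingales gives an exponential tail for $X^*:=\sup_t|X_t|$, and thus for
$\int|V|\,dt$.

For $0<a\le1$, the processes $\exp(\pm aV\cdot L-e^Ka^2\int|V|^2ds)$ are
supermartingales. On $\{X^*\le\ell\}$ we have $\int|V|^2ds\le KT^*(1+\ell)$.
Therefore
\[
\PP\Big(\sup_t|V\cdot L_t|>\ell,\ X^*\le\ell\Big)
\le2\exp\big(-a\ell+Ca^2(1+\ell)\big),
\]
and it suffices to choose $a$ small.
\end{proof}

The second result is Lenglart's inequality; see \cite[Prop.~IV.4.7]{RY}.

\begin{lemma}\label{lem-Lenglart}
Let $Y$ and $A$ be nonnegative, continuous, adapted processes on $[s,\infty)$,
with $A$ nondecreasing. Suppose that $Y$ is \emph{dominated} by $A$, that is,
$\E[Y_\rho\,|\,\mathcal F_s]\le\E[A_\rho\,|\,\mathcal F_s]$ for all bounded
stopping times $\rho\ge s$. Then
\[
\E\sup_tY_t^k\le\frac{2-k}{1-k}\,\E A_\infty^k,\qquad0<k<1.
\]
\end{lemma}

\end{document}
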